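\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,array,longtable}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\mt}{\text{--}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The lengths of the saturated sequences of half-fibers on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-degeneracy invariant of an Enriques surface is the largest length of a non-extendable sequence of half-fibers. We determine all the lengths of such sequences, in terms of the root invariant, for every Enriques surface in characteristic different from $2$ and every ordinary Enriques surface in characteristic $2$. The proof identifies the half-fibers extending a sequence of length $c$ with lines on a weak del Pezzo surface of degree $c-1$.
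\end{abstract}
\maketitle

\section{Introduction}

Many projective models of an Enriques surface $Y$ are built from half-fibers $F_1,\ldots,F_c$ with $F_i\cdot F_j=1$ for $i\neq j$. Such a sequence is \emph{saturated} if no half-fiber can be added to it. Let $\Sat(Y)$ be the set of lengths of the saturated sequences. Its maximum is the \emph{non-degeneracy invariant} $\nd(Y)$. Its minimum is the \emph{minimal non-degeneracy} of \cite{MMV}, the largest $m$ such that every sequence of length less than $m$ can be extended.

Moschetti, Rota and Schaffler \cite{MRS24} studied $\nd(Y)$ for the $155$ families of $(\tau,\overline\tau)$-generic complex surfaces of \cite{BS22}. They obtained its value for $144$ families and lower bounds for the other $11$, and proved in \cite{MRS25} that these bounds are attained. They also listed by computer the saturated sequences on the surfaces with finite automorphism group \cite{MRS22}. Martin, Mezzedimi and Veniani \cite{MMV} classified the saturated sequences of length $3$.

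Here we compute the whole set $\Sat(Y)$, with no genericity assumption. Throughout, the ground field is algebraically closed, and $Y$ is ordinary if the characteristic is $2$. Classical and supersingular surfaces in characteristic $2$ are not treated.

The answer depends on Nikulin's root invariant $\Delta\subseteq\mathrm{Num}(Y)/2\mathrm{Num}(Y)$, the ADE system generated by the smooth rational curves (\S\,\ref{sec:prelim}). Let $C$ be a component of $\Delta$ with the largest number of roots, and let $\Psi$ be the part of $\Delta$ outside the span of $C$. Put $\varepsilon=1$ if this span contains a further root of $\Delta$, and $\varepsilon=0$ otherwise. A prime on a type means that its simple roots satisfy a linear relation modulo $2$. We write $D_2=2A_1$ and $D_3=A_3$.

\begin{theorem}\label{thm:main}
Let $Y$ be an Enriques surface as above.

\textup{(1)} If $\Delta$ contains neither $D_7$ nor $E_7$, then $\Sat(Y)$ consists of $9$, $10$, and the lengths whose condition below is satisfied.
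\begin{center}\small\upshape
\begin{tabular}{c|c|c|c|c}
$C$&$5$&$6$&$7$&$8$\\\hline
$\emptyset,A_1$&no&no&no&no\\
$A_2,A_3$&no&no&$(*)$&$\Delta\neq A_2$\\
$A_4$&no&no&$\rk\Psi\le4$&yes\\
$D_4$&no&no&yes&yes\\
$A_5$&no&$\Psi\in\{A_2,A_3\}$, or&$\varepsilon=0$ or $\rk\Psi\le3$&$\Psi\ne A_5$\\
&&$\varepsilon=1$ and $\rk\Psi\le2$&&\\
$D_5$&no&$\Psi\notin\{A_4,A_2+2A_1\}$&$\Psi\ne D_5$&yes\\
$A_6$&no&$\Psi\in\{\emptyset,A_1,A_2\}$&$\Psi\ne2A_2$&yes\\
$A_7'$&$\Psi\in\{\emptyset,A_1,A_2\}$&$\Psi\ne2A_2$&$\Psi\ne2A_2$&yes\\
$A_7$&no&$\Psi\ne2A_1$&yes&yes\\
$D_6$&$\varepsilon=1$ and $\rk\Psi\le1$&yes&yes&yes\\
$E_6$&$\rk\Psi\le2$&$\Psi\notin\{A_3,A_4\}$&yes&yes\\
$A_8$&$\Psi=\emptyset$&yes&yes&yes\\
$A_9$&$\varepsilon=0$&no&yes&no
\end{tabular}
\end{center}
If $a$ is the number of components not of type $A_1$, condition $(*)$ reads: either $a=3$ and at most one component is $A_1$, or $a\le2$ and $\Delta$ contains $(D_3+D_2)'$ but not $(D_3+D_2)'+A_3$.

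\textup{(2)} Otherwise $\Delta$ and $\Sat(Y)$ are as follows.
\begin{center}\small\upshape
\begin{tabular}{l|l||l|l}
$\Delta$&$\Sat(Y)$&$\Delta$&$\Sat(Y)$\\\hline
$D_7,\ D_7+A_1$&$5,6,7,8,9$&$D_9$&$4,5,7$\\
$D_7+2A_1$&$6,7,8,9$&$E_7,\ (E_7+A_1)',\ (E_7+A_1)'+A_1$&$4,5,6,7$\\
$D_8$&$5,6,7,8$&$E_7+A_1,\ E_7+A_2$&$5,6,7$\\
$D_8',\ D_8'+A_1$&$4,5,6,7,8$&$(E_7+A_1)'+A_2$&$5,7$\\
$D_8'+2A_1$&$5,7,8$&$E_8,\ E_8+A_1$&$3,4$
\end{tabular}
\end{center}
\end{theorem}

For a $(\tau,\overline\tau)$-generic surface, $\Delta$ is the reduction of the defining root system of type $\tau$. Taking the maximum of $\Sat(Y)$ therefore recovers the values found in \cite{MRS24,MRS25}. The minimum takes every value from $3$ to $9$, for instance for $\Delta=E_8,E_7,E_6,D_5,A_4,A_3,A_1$. The set $\Sat(Y)$ always has at least two elements, and it need not be an interval: it is $\{5,7,9,10\}$ for $\Delta=A_9$.

In \S\,\ref{sec:lines} we relate half-fibers to lines on weak del Pezzo surfaces, and find the configurations that prevent a sequence of length $4,\ldots,8$ from extending. The two parts of Theorem~\ref{thm:main} are proved in \S\,\ref{sec:small} and \S\,\ref{sec:large}. They use the explicit data of \S\,\ref{sec:list}, which can be checked by hand.

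\section{Preliminaries on Enriques surfaces and the root invariant}\label{sec:prelim}

\subsection{The root invariant}
Let $S_Y=\mathrm{Num}(Y)\cong E_{10}$, and let $W_Y$ be the group generated by the reflections in smooth rational curves. A $(-2)$-vector is \emph{nodal} if it is $W_Y$-equivalent to such a curve. The space $V=S_Y/2S_Y$ has the quadratic form $q(r)=r^2/2$, with bilinear form $b$. A nonzero vector of $V$ is a \emph{root} if $q=1$ and is \emph{singular} if $q=0$. A \emph{system} is a set of roots which contains $\alpha+\beta$ whenever it contains $\alpha,\beta$ with $b(\alpha,\beta)=1$. We denote by $\Delta\subseteq V$ the image of the nodal vectors. The next lemma is standard; see \cite{Nik}, \cite[\S\,5.2]{BS22} and \cite{BG}.

\begin{lemma}\label{lem:root}
A $(-2)$-vector is nodal if and only if its class lies in $\Delta$. There is an ADE root system $R$ and a linear map, compatible with the forms modulo $2$, which identifies $R/\pm1$ with $\Delta$. Moreover:
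\begin{itemize}
\item[(H)] For singular $\delta$, the image of $\Delta\cap(\Delta+\delta)$ in $\delta^\perp/\delta$ has at most two components, each of type $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi\colon X\to Y$ be the \'etale K3 cover. The invariant part of $\mathrm{Pic}(X)$ is $\pi^*S_Y$. Its orthogonal complement $N$ is negative definite and has no $(-2)$-vectors. Call $(r,\nu)\in S_Y\times N$ \emph{split} if $r^2=-2$, $\nu^2=-4$ and $\pi^*r+\nu\in2\mathrm{Pic}(X)$. Two split pairs satisfy $r\cdot r'\equiv\nu\cdot\nu'/2\pmod2$. Hence reflecting in $r$ and $\nu$ preserves split pairs, and the vectors $\nu$ form a rescaled ADE system $R$. The class of $r$ in $V$ depends linearly on $\nu$. It determines $\pm\nu$, since otherwise $(\nu-\nu')/2\in N$ would have square $-1$, $-2$ or $-3$.

Smooth rational curves split on $X$, so nodal vectors occur in split pairs. Conversely, for a split pair one of $\pm(\pi^*r+\nu)/2$ is effective, so $r^\perp$ misses the ample cone. The same holds for all $W_Y$-translates of $r$, so $r$ is nodal. This proves the first two claims.

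For (H), up to $W_Y$ we may represent $\delta$ by a half-fiber $f$. The nodal vectors in $f^\perp$ form the affine root systems of the reducible fibers. Both $r$ and $r+f$ are nodal exactly when $r$ comes from a multiple fiber. There are at most two of these, and they are smooth or multiplicative \cite[Theorem~4.10.3]{CDL}.
\end{proof}

\subsection{Systems and their complements}
We use Witt's theorem freely: an isometry between subspaces of $V$ extends to $V$. The spans of $A_2,A_4,E_6$ are non-degenerate of minus type, and those of $A_6,A_8,E_8$ are of plus type, like $V$. Neither $A_{10}$ nor $D_{10}$ occurs, as its span would be $10$-dimensional and of minus type or degenerate. Among the remaining irreducible types, only $A_7$ and $D_8$ can have dependent simple roots. We then write $A_7'$ and $D_8'$.

A system $D_n$, $n\ge2$, is the preimage of an $A_{n-1}\subseteq\delta^\perp/\delta$ for a singular vector $\delta$, its \emph{axis}. A $D_4$ has three axes. In $(D_m+D_n)'$ the two summands share an axis. In $(A_5+A_1)'$, $(A_9+A_1)'$, $(D_6+A_1)'$ and $(E_7+A_1)'$, the last root is in the radical of the span of the first summand. Two components $D_4$ of $\Delta$ cannot share all their axes: this would violate (H) for $\delta=r+r'$, with $r$ in one component and $r'$ in the other.

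For a system $\Gamma$, let $\rho(\Gamma)$ be the set of roots in $\Gamma^\perp\setminus\sn\Gamma$. Thus $\Psi=\Delta\cap\rho(C)$. The spaces $\sn\Gamma$ and $\Gamma^\perp$ have the same radical, and comparing dimensions and types gives the following.
\begin{center}\small
\begin{tabular}{l|l||l|l}
$\Gamma$&$\rho(\Gamma)$&$\Gamma$&$\rho(\Gamma)$\\\hline
$A_9,\ D_8,\ D_9,\ (2D_5)'$&$\emptyset$&$E_6,\ 3A_2$&$A_4$\\
$A_8,\ E_8,\ E_6+A_2$&$A_1$&$A_5,\ (A_5+A_1)',\ A_4+A_1$&$A_5$\\
$A_7,\ D_7,\ D_8',\ (D_5+D_3)'$&$2A_1$&$D_5$&$D_5$\\
$E_7,\ (E_7+A_1)',\ A_5+A_2$&$A_2$&$(D_3+D_2)'$&$D_6$\\
$A_6,\ A_7',\ A_4+A_2$&$2A_2$&$A_4$&$E_6$\\
$D_6,\ (D_6+A_1)',\ D_5+A_1$&$A_3$&$2A_2$&$A_7'$\\
$(2D_3)'$&$2A_3$&$A_2+A_1$&$E_7$
\end{tabular}
\end{center}
The sets $\rho(A_3)$ and $\rho(D_4)$ are the full preimages of $E_6$ and $A_4$, respectively, under the quotient by the axes. We omit the prime when a relation is forced, as in $D_7+2A_1$.

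\subsection{Isotropic sequences}
An \emph{isotropic sequence} consists of vectors $f_1,\ldots,f_c$ in the closed positive cone with $f_i\cdot f_j=1-\delta_{ij}$. It is \emph{non-degenerate} if the $f_i$ are nef, that is, classes of half-fibers. The following is a form of the usual reduction to canonical sequences \cite[\S\,6.1]{DK}.

\begin{lemma}\label{lem:nef}
An isotropic sequence with $c\geq2$ is $W_Y$-equivalent to a non-degenerate one if and only if no $f_i-f_j$ is nodal.
\end{lemma}

\begin{proof}
A nodal vector cannot have products of opposite signs with two nef classes, so the condition is necessary. Conversely, arrange that $\sum f_i$ is nef. If a curve $r$ has $r\cdot f_i<0$, then $r\cdot f_j>0$ for some $j$. Since $r^2=-2$ and $\sn{f_i,f_j}^\perp$ is negative definite, this forces $r=f_i-f_j$.
\end{proof}

By \cite[Theorems~1.1--1.3 and Corollary~1.4]{MMV}, we have $\nd(Y)\geq4$ and $1,2\notin\Sat(Y)$. Moreover, $3\in\Sat(Y)$ only if $Y$ contains an octagon of smooth rational curves with a further curve attached to each of two opposite vertices. In that case $\Delta\supseteq E_8$.

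We realize $E_{10}$ as $k^\perp\subseteq\mathbb Z^{1,10}$, where $h,e_p$ is the standard basis and $k=-3h+\sum e_p$. Put $f_p=e_p-k$. For $c\neq9$, every isotropic sequence is isometric to $(f_1,\ldots,f_c)$ \cite[Proposition~6.1.1]{DK}. Also, $\mathrm O(E_{10})\to\mathrm O(V)$ is surjective \cite[\S\,1]{BP}.

Once $c$ is fixed, the first $c$ indices are called \emph{digits}, with $0$ standing for ten. The others are the \emph{letters} $x,y,z,w,v,t$, in this order. We record a vector of $V$ by its \emph{word}, the set of $p$ for which its product with $f_p$ is odd. Addition is symmetric difference,
\[
b(M,M')=|M||M'|+|M\cap M'|,
\]
and the roots are the words of size $2,3,6,7,10$. A \emph{conflict} is a word $ij$ consisting of two digits. It is the class of $f_i-f_j$.

\section{Half-fibers and lines on weak del Pezzo surfaces}\label{sec:lines}

\subsection{Extending a sequence}
Let $(f_1,\ldots,f_c)$ be non-degenerate, with $4\le c\le8$. The lattice $P=\sn{h,e_x,e_y,\ldots}$, with $K=k-e_1-\cdots-e_c$, is the Picard lattice of a del Pezzo surface of degree $c-1$. A class $\ell\in P$ is \emph{exceptional} if $\ell^2=\ell\cdot K=-1$. The nodal vectors orthogonal to all the $f_i$ form a root system $\Phi\subseteq K^\perp\subseteq P$, in which we take the effective roots as positive.

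A \emph{line} is an exceptional class with non-negative product with the positive roots of $\Phi$. Each $W(\Phi)$-orbit of exceptional classes contains exactly one line. The lines are the $(-1)$-curves of a weak del Pezzo surface with root system $\Phi$ \cite[Chapter~8]{Dol}. We say that $\ell$ is \emph{blocked} by the digit $i$ if the $(-2)$-vector $\ell-e_i$ is nodal. This property is $W(\Phi)$-invariant.

\begin{proposition}\label{prop:lines}
The classes of half-fibers extending $(f_1,\ldots,f_c)$ are the classes $\ell-k$, where $\ell$ is an unblocked line. Moreover, $(\ell-k)\cdot(\ell'-k)=1+\ell\cdot\ell'$.
\end{proposition}

\begin{proof}
Write $f=\ell-k$. The equations $f\cdot k=f^2=0$ and $f\cdot f_i=1$ say that $\ell$ is an exceptional class of $P$. We have $f-f_i=\ell-e_i$. If $f$ is nef, then $\ell$ is a line, and it is unblocked by Lemma~\ref{lem:nef}.

Conversely, let $\ell$ be an unblocked line. By Lemma~\ref{lem:nef}, some $g\in W_Y$ makes $f_1,\ldots,f_c,f$ nef. A $W_Y$-orbit contains only one nef class, so $g$ fixes each $f_i$ and lies in $W(\Phi)$. As $g\ell$ is again a line, $g\ell=\ell$. The last formula is immediate.
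\end{proof}

Suppose that the sequence is saturated, and colour each line by a digit which blocks it. We have
\[
(\ell-e_i)\cdot(\ell'-e_j)=\ell\cdot\ell'-\delta_{ij}.
\]
Two distinct lines of the same colour meet, for otherwise $\ell-\ell'\in\Phi$ and they lie in the same orbit.

\begin{definition}
A \emph{diagram} consists of a root subsystem $\Phi\subseteq K^\perp$ and a colouring of its lines by digits such that disjoint lines have different colours. Its vertices are the simple roots of $\Phi$ and the vectors $\ell-e_i$, where $i$ is the colour of $\ell$. We write $\Gamma(u)$ for a diagram which generates a system of type $\Gamma$ in $V$ and leaves $u$ digits unused.
\end{definition}

So the graph of a diagram is the graph of negative curves of the weak del Pezzo surface, with the edges between lines of equal colour removed. Lemmas~\ref{lem:root} and~\ref{lem:nef} and Proposition~\ref{prop:lines} give the following criterion.

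\begin{corollary}\label{cor:criterion}
For $4\le c\le8$, we have $c\in\Sat(Y)$ if and only if some image of $\Delta$ under $\mathrm O(V)$ contains a diagram and no conflict. We have $10\in\Sat(Y)$ if and only if some image contains no conflict for $c=10$.
\end{corollary}

\subsection{The diagrams of saturated sequences}

\begin{proposition}\label{prop:diagrams}
There are diagrams of the following types.
\begin{center}\small\upshape
\begin{tabular}{c|>{\raggedright\arraybackslash}p{13.5cm}}
$c=8$&$A_3(5)$, $A_2+A_1(6)$\\
$c=7$&$A_4(5)$, $A_4+A_1(4)$, $A_4+A_2(3)$, $A_5(3)$, $A_6(2)$, $D_4(4)$, $D_6(1)$, $3A_2(4)$, $(D_3+D_2)'(5)$, $(2D_3)'(3)$\\
$c=6$&$(A_5+A_1)'(4)$, $A_5+A_2(3)$, $A_6(3)$, $A_7(2)$, $A_7'(2)$, $D_5(4)$, $D_5+A_1(3)$, $(D_5+D_3)'(2)$, $(2D_5)'(1)$, $D_6(2)$, $D_7(1)$\\
$c=5$&$E_6(3)$, $E_6+A_2(2)$, $A_7'(3)$, $A_8(2)$, $(D_6+A_1)'(3)$, $D_7(2)$, $D_8(1)$, $D_8'(1)$, $E_7(1)$\\
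$c=4$&$E_7(3)$, $(E_7+A_1)'(2)$, $D_8'(2)$, $D_9(1)$
\end{tabular}
\end{center}
The diagram of a saturated sequence of length $c$ generates one of these systems, with at least the indicated number of unused digits, except possibly in the following cases:
\begin{itemize}
\item $c=6$, and the diagram lies in a component of $\Delta$ containing $D_7$ or $E_7$;
\item $c=5$, and $\Delta$ contains $D_8$, $D_8'$ or $E_7$;
\item $c=4$, and $\Delta$ contains $E_8$.
\end{itemize}
\end{proposition}

\begin{proof}
Up to conjugacy there are $2,6,7,16,21$ systems $\Phi$ in degrees $7,6,5,4,3$ \cite[Chapters~8 and~9]{Dol}. We go through all of them.

In the first column below, $xy=e_x-e_y$, $xyz=h-e_x-e_y-e_z$ and $R=2h-e_x-\cdots-e_t$. In the second, $x=e_x$, $xy=h-e_x-e_y$, five letters denote a conic, and $Q=xyzwv$. The word of a coloured line is obtained by appending its colour. Dashes join the listed lines that meet, and dots indicate omitted lines. For $c\geq5$ there are no triangles of lines, so a colouring removes a set of disjoint dashes.

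The last column gives the possible outcomes. An extended diagram $\wt D$ or $\wt E$ there is a subgraph whose null vector contains some colour exactly once. This null vector is nonzero in $V$, so (H) excludes the row.

{\small
\begin{longtable}{c|l|l|>{\raggedright\arraybackslash}p{5.2cm}}
$c$&simple roots of $\Phi$&lines&outcomes\\\hline\endhead
8&$\emptyset$&$x\mt xy\mt y$&$A_3(5)$, $A_2+A_1(6)$\\
&$xy$&$y\mt xy$&$A_3(6)$, $A_2+A_1(7)$\\\hline
7&$xy,yz,xyz$&$z$&$A_4(6)$\\
&$xy,yz$&$z,xy$&$D_4(5)$\\
&$xy,xyz$&$y,z$&$A_4(5)$\\
&$xyz$&$x,y,z$&$D_4(4)$\\
&$xy$&$y\mt xy,\ z\mt xz$&$A_5(3)$, $A_4+A_1(4)$, $(D_3+D_2)'(5)$\\
&$\emptyset$&$x\mt xy\mt y\mt yz\mt z\mt xz\mt x$&$D_6(1)$, $A_6(2)$, $A_4+A_2(3)$, $(2D_3)'(3)$, $3A_2(4)$\\\hline
6&$xy,yz,zw,xyz$&$w$&$D_5(5)$\\
&$xy,yz,zw$&$w,xy$&$D_5(4)$\\
&$xy,yz,xyz$&$z,\ xw\mt w$&$A_6(3)$, $(A_5+A_1)'(4)$\\
&$xy,yz$&$z,xy,\ xw\mt w$&$D_6(2)$, $D_5+A_1(3)$\\
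&$xy,zw$&$xz,\ w\mt zw\mt xy\mt y$&$D_7(1)$, $A_7(2)$, $A_7'(2)$, $A_5+A_2(3)$\\
&$xyz$&$p\mt pw\mt w$ for $p=x,y,z$&$(D_5+D_3)'(2)$; see (i)\\
&$\emptyset$&Petersen graph&$(2D_5)'(1)$; see (ii)\\\hline
5&$xy,yz,zw,wv,xyz$&$v$&$E_6(4)$\\
&$yz,zw,wv,xyz$&$x,v$&$E_6(3)$\\
&$xy,yz,zw,wv$&$xy,\ v\mt Q$&$D_7(2)$, $(D_6+A_1)'(3)$\\
&$xy,zw,wv,xyz,zwv$&$y,v$&$A_7'(3)$\\
&$zw,wv,xyz,zwv$&$x,y,v$&$D_7(2)$\\
&$xy,zw,wv,zwv$&$v,xz,\ y\mt xy$&$D_8(1)$, $A_8(2)$\\
&$xy,wv,xyz,zwv$&$y,z,v,xw$&$D_8'(1)$\\
&$xy,yz,zw$&$xy,\ xv\mt v\mt Q\mt w$&$E_6+A_2(2)$, $E_7(1)$; see (iii)\\
&$xy,zw,wv$&$xz,\ v\mt Q\mt y\mt xy\mt zw$&see (iv)\\
&$xy,wv,xyz$&$y,xw,\ z\mt zw,\ v\mt wv$&see (v)\\
&$zw,wv,xyz$&$x,y,v,zw$&$\wt D_6$\\
&$xy,yz$&$z,xy,xw,xv,\ldots$&$\wt D_5$\\
&$xyz,xwv$&$x,y,z,w,v,\ldots$&$\wt D_6$\\
&$xyz$, and possibly $wv$&$x,y,z,wv,\ldots$&$\wt D_4$\\
&$\emptyset$&sixteen lines&too few colours\\\hline
4&$xy,yz,zw,wv,vt,xyz$&$t$&$E_7(3)$\\
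&$xy,yz,zw,wv,xyz$&$v,\ xt\mt t$&$(E_7+A_1)'(2)$, or $E_8$\\
&$xy,yz,zw,wv,vt,R$&$t,xy$&$D_8'(2)$\\
&$xy,yz,wv,vt,xyz,wvt$&$z,t,xw$&$D_9(1)$\\
&$xy,yz,zw,vt,xyz$&$w,xv,vt,\ldots$&contains $E_8$\\
&$xy,yz,zw,vt,R$&$w,t,xy,xv,\ldots$&contains $E_8$\\
&$xy,yz,zw,wv,vt$&$t,Q,xy$&$\wt D_7$\\
&$yz,zw,wv,xyz$&$x,v,yt,\ldots$&$\wt E_6$\\
&$xy,yz,zw,xyz$&$w,xv,xt,\ldots$&$\wt D_6$\\
&$xy,yz,zw$, and possibly $R$&$xy,xv,xt,\ldots$&$\wt D_5$\\
&$xy,yz,wv,vt$&$z,xy,xywvt,\ldots$&$\wt D_4$\\
&$xy,yz,wv,vt,R$&$z,t,xw,\ xy\mt wv$&$\wt D_8$ (the dash must be removed)\\
&part of $xyz,xwv,ywt,zvt$&$x,y,z,w,t,\ldots$&too few colours\\
&part of $vt,xyv,xzw,zvt$&$x,y,z,w,t,\ldots$&too few colours
\end{longtable}}

For the outcomes $D_n(1)$ and $D_8'(1)$, the graph is a cycle whose null vector is the unused $f_i$.

(i) At least one dash is removed. If all three dashes $p\mt pw$ are removed, we get two copies of $D_4$ with the same axes. They lie in one component of $\Delta$, which then contains $D_7$. Removing two of these dashes and the remaining available dash at $w$ gives $(D_5+D_3)'$. In the other cases the graph is connected and contains $D_7$, $E_7$, or a hexagon with a pendant vertex. The last of these generates an irreducible system properly containing $D_6$, hence containing $D_7$ or $E_7$.

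(ii) At least four dashes are removed. Removing five leaves two pentagons with the same null vector. Each of the two ways of removing four, up to symmetry, leaves a connected graph containing $E_7$.

(iii) Removing both outer dashes gives $E_6+A_2$. Otherwise the graph contains $E_7$. Removing the middle dash gives $\wt E_7$ with null vector twice the unused $f_i$, and this generates $E_7$ in $V$.

(iv) If an outer dash remains, the graph contains $E_7$. Otherwise $Q\mt y$ remains and it contains the graph $D_8$.

(v) There are six lines, so a dash is removed, and we find the graph $D_8$.
\end{proof}

\subsection{Placing a diagram inside $\Delta$}

\begin{definition}
A subsystem $\Gamma\subseteq\Delta$ is \emph{$u$-free} if $\rho(\Gamma)\setminus\Delta$ contains a system $\Sigma$ of type $A_{u-1}$ with $\sn\Sigma\cap\sn\Gamma=0$. When $c$ is understood, \emph{free} refers to the value of $u$ in Proposition~\ref{prop:diagrams}.
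\end{definition}

The system generated by the diagram of a saturated sequence is free: use conflicts between unused digits. The converse often holds.

\begin{lemma}\label{lem:free}
Let $\Gamma\subseteq\Delta$ be a free entry of Proposition~\ref{prop:diagrams}. Suppose that its first summand is a component of $\Delta$. For $(2D_3)'$ require this of both summands, and for $3A_2$ require instead that the summands lie in different components. Then $c\in\Sat(Y)$.
\end{lemma}

\begin{proof}
Move $\Gamma$ to the system generated by the diagram, and $\Sigma$ to the conflicts between unused digits. Every used colour occurs on the summands in question. So any other conflict lying in $\Delta$ is not orthogonal to them, and belongs to $\Gamma$. For $3A_2$, such a conflict would be linked to two different components, which is impossible.

It remains to see that $\Gamma$ contains no conflict $ij$. Let the digit $c$ be unused. If $ij\in\Gamma$, then $i,j$ are used and $e_i-e_j$ is congruent modulo $2$ to a root $\alpha$ of the finite or affine root system of the diagram. Congruent roots of $f_c^\perp/f_c\cong E_8$ agree up to sign, so $e_i-e_j=\pm\alpha+2nf_c$. If $u\geq2$, intersecting with another unused $f_p$ gives $n=0$. If $u=1$, the components are affine with null vector $f_c$ or $2f_c$. In both cases $e_i-e_j$ is a combination of vertices with coefficients of one sign. This is impossible, since all vertices have non-negative product with $f_i$ and $f_j$.
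\end{proof}

From now on $\Xi=\Delta\cap\rho(\Gamma)$. For $\Gamma=D_5$, $(D_3+D_2)'$ or $D_4$, we have $\rho(\Gamma)=\{r_{ij}+\theta\mid\theta\in T\}$. Here $T$ is spanned by the axes, and the $r_{ij}$ are the roots of $A_4$, $A_5$ or $A_4$, respectively. Thus $\Xi$ partitions the five or six indices into blocks. Define its \emph{capacity} as the following sum over the blocks.
\begin{itemize}
\item A block of size $m$ carrying $A_{m-1}$ counts $\min(m,|T|)$.
\item A block carrying $D_m$ with axis in $T$ counts $|T|/2$.
\item For $|T|=4$, a block of size two carrying three roots counts $2$.
\end{itemize}
No other blocks arise in our applications, by (H) and the observation on two copies of $D_4$ in \S\,\ref{sec:prelim}.

\begin{lemma}\label{lem:rules}
For the entries of Proposition~\ref{prop:diagrams} the following hold.
\begin{enumerate}
\item If $\rho(\Gamma)=A_n$, then $\Gamma$ is $u$-free if and only if $\rk\Xi\le n+1-u$. If $\rho(\Gamma)=2A_n$, the condition is that this holds in one summand.
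\item $D_5$, $(D_3+D_2)'$ and $D_4$ are $u$-free if and only if the capacity is at least $u$.
\item $A_4$ is $5$-free if $\Xi\subseteq4A_1$, and is not if $\rk\Xi\geq5$.
\item $A_3$ is not $5$-free if $\Xi\supseteq A_5$.
\item $A_2+A_1$ is not $6$-free if $\Xi$ contains $A_4$ or $A_3+A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\Xi$ partitions $n+1$ indices, and we must choose $u$ of them in different blocks. In (2), $\Sigma$ has the form $\{r_{ij}+\theta_i+\theta_j\mid i,j\in I\}$ with $|I|=u$. The contribution of a block is the largest number of its indices that can belong to $I$.

For (3) and (4), an $A_4\subseteq E_6$ lies in a subsystem $A_5+\{s\}$, which is cut out by a linear form. A suitable $4A_1$ misses this $A_5$, as the roots $xyz,xwv,ywt,zvt$ show. If $\rk\Xi\geq5$, then $\rk(\Xi\cap A_5)\geq2$. Indeed, if $s\in\Xi$, passing to $s^\perp$ lowers the rank by at most $2$. If $s\notin\Xi$, use that $\Xi$ contains $A_3$ or $2A_2$. So $\Xi$ meets the $A_4$, which proves (3).

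The same linear form shows that any $A_4$ and $A_5$ in $E_6$ share an $A_2$. Its preimage in $\rho(A_3)$ is an $A_3$, in which any two copies of $A_2$ meet. This proves (4).

For (5), take $\Gamma$ generated by $x1,xy1,y2$, and let $\Sigma$ consist of the pairs in $345678$. The $28$ roots of $\rho(\Gamma)$ without the letter $x$ form an $A_7'$ containing $\Sigma$. They are cut out by a linear form, so they meet $\Xi$ in rank at least $3$. As in (1), $\Xi$ meets $\Sigma$.
\end{proof}

\section{Root invariants containing neither $D_7$ nor $E_7$}\label{sec:small}

We prove Theorem~\ref{thm:main}~(1). Lengths at most $4$ are excluded by \S\,\ref{sec:prelim} and Proposition~\ref{prop:diagrams}. Lemmas~\ref{lem:free} and~\ref{lem:rules} are used without further mention.

Labels such as (8a) refer to the rows of \S\,\ref{sec:list}. Each row gives a set $\Lambda$, a diagram in $\Lambda\cup\Lambda^\perp$ when $c\le8$, and all the conflicts in $\Lambda\cup\Lambda^\perp$. To \emph{use} a row is to move $\Delta$ into $\Lambda\cup\Lambda^\perp$ by Witt's theorem, so that it contains the diagram and misses these conflicts. Corollary~\ref{cor:criterion} then applies.

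\begin{lemma}\label{lem:split}
Suppose that $\Delta\supseteq A_3$ and $C\notin\{A_7,A_8,A_9\}$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Delta\subseteq W\cup W^\perp$, where $W$ is the span of a system $A_4$, $2A_2$ or $(D_3+D_2)'$, and $\Delta\cap W^\perp$ contains an $A_3$ whose axis is not in $W$.
\item[(b)] $\Delta$ lies in $(2D_5)'$, contains a $D_4$ of one summand, and meets the other.
\item[(c)] $\Delta\supseteq2A_5$.
\end{itemize}
\end{lemma}

\begin{proof}
The systems $(D_3+D_2)'$, $A_3+A_1$ and $A_2+2A_1$ have isometric spans. If $\dim\sn C=6$, take $W=C^\perp$. If $C=D_5$, then (b) holds unless $\Delta=C$, and then take for $W$ the span of an $A_4\subseteq\rho(C)$. If $C=A_5\neq\Psi$, then $\Psi$ lies in an $A_4$, $2A_2$ or $A_3+A_1$ of $\rho(C)$, whose span we take.

Let $C=D_4$. A block of size five carries $\Psi=A_4$, which gives (a). A block of size four carries $\Psi=A_3$ or $D_4$, which lies in a $D_5\subseteq\rho(C)$ and gives (b). Otherwise the blocks can be grouped into a triple and a pair, so that the part of $\Psi$ over the triple lies in a $D_3$ with axis in $T$. Here we use that, by (H), two blocks of size two cannot both carry three roots. Let $W$ be spanned by this $D_3$ and a root over the pair. It contains only one of the three axes of $C$, so (a) holds.

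Let $C=A_4$ or $A_3$. The image of $\Psi$ in $E_6$ lies in $A_4+A_1$, $2A_2+A_2$ or $(A_3+A_1)+A_1$. For $C=A_3$, by (H) at most one of its components is covered twice by $\Psi$, and we can arrange that this one lies in the last summand. Lift the other summands so as to contain the corresponding part of $\Psi$, and let $W$ be their span.
\end{proof}

\subsection{Lengths $10$ and $9$}
In the three cases of Lemma~\ref{lem:split}, use (10a)--(10c), (10d) and (10e), respectively. If $C\in\{A_7,A_8,A_9\}$, then $\Delta\subseteq(A_9+A_1)'$, and we use (10f).

Now suppose that $\Delta$ contains no $A_3$. If it has two components $A_2$, use (10b). If it has exactly one, enlarge $\Delta$ if necessary to have two components $A_1$, and use (10c). If it has none, it lies in a $5$-dimensional space on which $b=0$ and $q\ne0$, and we use (10g). Hence $10\in\Sat(Y)$.

Take a non-degenerate sequence of length $10$. Then $\Delta$ has no word of size two, so two of its words of size three share at most one index. Those containing a fixed index $x$ therefore cover an even number of the other nine indices, and miss some $y$. For the sequence of length $8$ omitting $x$ and $y$, the line $\ell=h-e_x-e_y$ is unblocked. The sum $f_1+\cdots+f_8+(\ell-k)$ is divisible by $2$, so no vector has product $1$ with all nine terms. Hence $9\in\Sat(Y)$. This is a sequence of Mukai type, in the sense of \cite{MRS25}.

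\subsection{Length $8$}
If $\Delta$ is $A_2$ or a sum of copies of $A_1$, it contains no diagram. If $\Delta$ contains $2A_5$ or $A_9$, then every $A_3\subseteq\Delta$ is orthogonal to an $A_5$ of $\Delta$, and every $A_2+A_1$ to an $A_4$ or an $A_3+A_2$. So nothing is free, and $8\notin\Sat(Y)$.

In cases (a) and (b) of Lemma~\ref{lem:split}, use (8a)--(8c) and (8f). For $C=A_7$ use (8d) with $\Lambda=C^\perp$, and for $C=A_8$ use (8e).

There remains $C=A_2\neq\Delta$. If $C$ is the only component $A_2$, use (8g). Otherwise take two such components as $\Lambda$ in (8h). The rest of $\Delta$ partitions the eight indices of $\rho(\Lambda)=A_7'$ into blocks of size at most three. The conflicts form the system $2A_2$ on two disjoint triples of indices. List the indices block by block and choose the triples in positions $1,4,7$ and $2,5,8$. Then $\Delta$ misses the conflicts.

\subsection{Length $7$}
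We first prove existence in the stated cases.
\begin{itemize}
\item For $C\in\{A_7,A_8,A_9\}$ use (7f), and for $C=E_6$ use (7a). A component $D_6$ is free.
\item Let $\Psi\neq2A_2$. Then $C=A_6$ is free, and for $C=A_7'$ we use (7d).
\item Let $C=D_5$ and $\Psi\not\supseteq D_4$. Then $\Psi$ misses two roots of $\rho(C)$ lying over disjoint pairs of indices, and we use (7b).
\item If $C\in\{D_4,D_5\}$ and $\Psi=D_4$, use (7c). The conflict $67$ is orthogonal to a $D_3\subseteq\Psi$, so it is not in $\Psi$. If $C=D_4\ne\Psi$, the capacity is at least $4$.
\item Let $C=A_5$. It is free if $\rk\Psi\le3$. Otherwise $\Psi\supseteq A_2$, and for $\varepsilon=0$ we use (7e).
\item Let $C=A_4$ and $\rk\Psi\le4$. If $\Psi\subseteq4A_1$, then $C$ is free. Otherwise $C+\{r\}$ is free for any root $r$ in a component of $\Psi$ other than $A_1$.
\item Assume $(*)$. If $a=3$, then $3A_2$ is free. Let $a\le2$. If two components form $(2D_3)'$, then $\Xi$ has at most one root in each summand by (H), so this system is free. Otherwise $(D_3+D_2)'$ is a union of components. Its blocks are of type $A$, with at most one of size three and none larger, so the capacity is at least $5$.
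\end{itemize}

In the remaining cases, either $\Delta$ has only components $A_1,A_2,A_3$ and fails $(*)$, or it is one of
\[
(2D_5)',\quad A_6+2A_2,\quad A_7'+2A_2,\quad (A_5+A_1)'+\Psi\ \ (\rk\Psi\geq4),\quad A_4+\Psi\ \ (\rk\Psi\geq5).
\]
We check that no entry for $c=7$ is free in these systems.
\begin{itemize}
\item For any $A_4$, the system $\Xi$ is $D_5$, $A_5+A_1$, $A_4+A_1$, $A_3+2A_1$, $2A_2+A_1$ or $3A_2$. It has rank at least $5$, the complement of a root in it has rank at least $3$, and the complement of an $A_2$ contains $2A_1$. This excludes $A_4$, $A_4+A_1$ and $A_4+A_2$.
\item For $A_5$ we have $\rk\Xi\geq4$, for $A_6$ we have $\Xi=2A_2$, and for $3A_2$ we have $\rk\Xi\geq2$.
\item There is no $D_6$. A $D_4$ occurs only in $(2D_5)'$, with capacity $2$.
\item By (H), $(2D_3)'$ occurs only in $(2D_5)'$, $A_7'+2A_2$ and $(2D_3)'+2A_2$. There $\Xi$ has rank $2$ in each summand.
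\item For $(D_3+D_2)'$, the system $\Xi$ contains $2A_2$ or $A_3$, so the capacity is at most $4$.
\end{itemize}

\subsection{Length $6$}
Every entry contains $A_5$ or $D_5$, so only the following cases arise.

Let $C=A_5$. A system $(A_5+A_1)'$ is present and free exactly when $\varepsilon=1$ and $\rk\Psi\le2$. A free $A_5+A_2$ exists exactly when $\Psi$ is $A_2$ or $A_3$.

Let $C\in\{A_6,A_7,A_7'\}$. The condition in the theorem says that $C$ is free. When it fails, $\Xi\supseteq2A_1$ for every $A_6$. For every $A_5$, the system $\Xi$ is then neither $A_2$ nor $A_3$. Finally, $(A_5+A_1)'$ occurs only for $C=A_7'$, where $\Xi=2A_2$. So nothing is free.

For $C=A_8$, use (6c). A component $D_6$ is free unless $\Psi=A_3$. In that case (H) shows that one of the two roots in the radical of $\sn C$ is not in $\Delta$. We take it as the conflict in (6b), with $\Lambda=C^\perp$.

Let $C=D_5$. If $\Psi=D_5$, use the entry $(2D_5)'$. If $\Psi$ has a block $D_3$ or $D_4$, then $(D_5+D_3)'$ is free, by (H). If it has a block of size four carrying $A_3$, then $D_5+A_1$ is free. In the other cases the capacity is at least $4$, unless $\Psi$ is $A_4$ or $A_2+D_2$. For these two, $D_5$ is not free, every $D_5+A_1$ has $\rk\Xi=2$, and no other entry occurs.

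Let $C=E_6$. If $\Psi\not\supseteq A_3$, then $\Psi$ misses two orthogonal roots of $\rho(C)$, and we use (6a). Two cases are left, and in both of them free entries exist.

\begin{lemma}
If $\Delta$ contains $E_6+A_3$ or $A_9$, then $6\notin\Sat(Y)$.
\end{lemma}

\begin{proof}
Suppose that there is a saturated sequence of length $6$, whose diagram generates $\Gamma$.

\emph{The case $E_6+A_3$.} Write $V=\sn C\oplus W$. The projections of the $f_i$ to $W$ are distinct, because every root of $\sn C$ lies in $C$. The space $W$ has five singular vectors $p_1,\ldots,p_5$, with sum zero, and its roots are the $p_i+p_j$. The only entries which can be free are $A_5+A_2$ and $D_5+A_1$, with the second summand in $\Psi$.

For $A_5+A_2$, let $A_2$ involve $p_1,p_2,p_3$. The three unused $f_i$ are the singular vectors of $\Gamma^\perp$, and project to $p_4,p_5,p_4+p_5$. The $f_i$ colouring the middle vertex of $A_5$ is orthogonal to $A_2$ and has product $1$ with $p_4$ and $p_5$. So it also projects to $p_4+p_5$, a contradiction.

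For $D_5+A_1$, we may assume $A_1=\{p_1+p_2\}$ and $p_3+p_4\in\Psi$. The unused $f_i$ are $p_j+\eta_j\delta$ for $j=3,4,5$, where $\delta$ is the axis of $D_5$. Non-degeneracy lets us assume $\eta_3=0$ and $\eta_4=1$. The two $f_i$ colouring the short arms of $D_5$ have product $1$ with $\delta$. Their projections thus have products $0,1,0$ with $p_1+p_2,p_3,p_4$. There are only two such vectors in $W$, and one is $p_4$. This is again a contradiction.

\emph{The case $A_9$.} For this argument only, choose word coordinates in which $A_9$ consists of all pairs in $\{0,\ldots,9\}$. The system $\Gamma$ is $A_5+A_2$, $A_6$ or $A_7$. Let its first summand consist of the pairs in $B=\{1,\ldots,n\}$, with $n=6,7,8$, and let $A_2$ be supported on $789$. The unused $f_i$ are singular, orthogonal to $\Gamma$, and do not differ by pairs. Up to symmetry, in the three cases they are
\[
0,\ B789,\ 7890;\qquad 0,\ B89,\ B0;\qquad 0,\ B9.
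\]
Each other $f_i$ has product $1$ with the first two of these. So it is a word $F$ of size $4$ or $8$ containing $0$.

For $n=6$, consider the two colours at the ends of $A_5$. Their words meet $B$ in one or five elements. They meet $789$ in two elements, by the product with $7890$. If $|F\cap B|=1$, then $F+7890$ is a pair. So they meet $B$ in different sets of size five, and $789$ in different pairs. Their intersection has size $6$, so their product is $0$, a contradiction.

For $n=7$, take the colour at the end of the chain. Then $|F\cap B|\in\{1,6\}$, and the product with $B0$ forces $6$. Hence $F+B0$ is a pair.

For $n=8$, two colours occur only at the second and only at the third vertex. Their words are $F\in\{0129,03456789\}$ and $F'=0123$. As $b(F,F')=1$, we get $F=0129$, and $F+F'$ is a pair.
\end{proof}

\subsection{Length $5$}
The possible entries are $E_6$, $E_6+A_2$, $A_7'$, $(D_6+A_1)'$ and $A_8$. Their freeness conditions are those of the theorem, since a free $E_6+A_2$ forces $\Psi=A_2$. The first summand is a component except for $A_8\subseteq A_9$. In that case freeness means $\varepsilon=0$, and we use (5a). This proves Theorem~\ref{thm:main}~(1).

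\section{Root invariants containing $D_7$ or $E_7$}\label{sec:large}

The table of complements in \S\,\ref{sec:prelim} shows that $\Delta$ is one of the sixteen systems in Theorem~\ref{thm:main}~(2). Put $U=\sn C$.

\subsection{The largest length}
If $C$ is $E_8$ or $D_8'$, all the roots of $U$ lie in $C$. So the $f_i$ are distinct in $V/U$, and $\nd(Y)\le4$ or $8$, respectively.

For $C=E_8$ this gives $4\in\Sat(Y)$. Let $p,p'$ be the singular vectors of $U^\perp$, and choose in $U$ a singular vector $\sigma$ and a root $r$ orthogonal to it. The vectors $p$, $p'+\sigma$, $p+p'+r$ are independent and singular, with mutual products $1$ and no difference in $\Delta$. So, up to $W_Y$, they come from a non-degenerate sequence. A fourth term would lie in $U$ and be orthogonal to $p$. Hence $\Sat(Y)=\{3,4\}$. From now on $C\neq E_8$.

\begin{lemma}
If $C=E_7$, then $\nd(Y)\le7$.
\end{lemma}

\begin{proof}
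Take a sequence of length $8$. The words in $U^\perp$ are the linear forms on $V/U\cong\mathbb F_2^3$, evaluated at the $f_p$. If the eight $f_i$ are distinct in $V/U$, each nonzero word of $U^\perp$ has four digits. It is then a root exactly when it contains $x$ and $y$. But $q$ is not a product of linear forms on $U^\perp=\sn{A_2+A_1}$.

Otherwise some conflict is the radical root $s$, the only root of $U$ outside $C$. The $f_i$ then take seven values in $V/U$, so each nonzero word of $U^\perp$ has at least three digits. This fails for $s$.
\end{proof}

\begin{lemma}\label{lem:D}
If $C=D_n$ with $n\in\{7,8,9\}$, then $\nd(Y)=16-n$. If $C=D_9$, then $6\notin\Sat(Y)$.
\end{lemma}

\begin{proof}
Embed $\Delta$ in a system $D_9$ with axis $\delta$, the preimage of $A_8\subseteq E_8/2E_8=\delta^\perp/\delta$. Call $f_i$ even or odd according to $b(f_i,\delta)$. We show that a sequence with no difference in $D_n$ has at most $12-n$ even terms and at most $16-n$ terms.

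Let $n=9$. Every $A_3\subseteq E_8$ meets $A_8$, because the lattice $A_8$ has index $3$. So the differences of four terms of equal parity cannot map injectively to $\delta^\perp/\delta$, and these four terms have sum $\delta$. They are therefore odd, and there is no fifth odd term. This proves the claim for $n=9$.

Two roots of $D_{n+1}\setminus D_n$ have sum $\delta$ or sum in $D_n$. So either at most one difference lies in $D_{n+1}$, or exactly two do and their sum is $\delta$. In the first case, remove one term and use descending induction. In the second, the four terms involved are odd. The others are even with no difference in $D_{n+1}$, so there are at most $11-n$ of them. The claim follows.

Describe the roots of $E_8/2E_8$ as the pairs and triples in a set of nine elements, the pairs forming $A_8$. An $A_2$ missing $A_8$ consists of three disjoint triples. By Witt's theorem, its preimage $D_3$ is the set of conflicts of a sequence of length $4$ with sum $\delta$, which we may take non-degenerate. No line is blocked, because $\ell-e_i$ has odd product with $\delta$.

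The system $\Phi$ is the part of the image of $\Delta$ orthogonal to this $A_2$. It is $3A_2$ for $n=9$ and $2A_2+A_1$ for $n=8$. For $n=7$ it is $A_2+2A_1$, if we put the two elements not involved in $A_6$ in different triples. The table in the proof of Proposition~\ref{prop:diagrams} gives $3$, $4$ and $5$ disjoint lines, respectively. By Proposition~\ref{prop:lines}, $\nd(Y)=16-n$.

Finally, let $n=9$ and take a sequence of length $6$. If it has four odd terms, then the other two correspond to two of the three disjoint lines just found, and the third line extends it. Otherwise it has three odd terms $f_1,f_2,f_3$. The vector $f=\delta+f_1+f_2+f_3$ is singular and has product $1$ with all six terms. There are exactly ten such vectors, namely $\sum f_i$ plus a root of $\sn{f_1,\ldots,f_6}^\perp=\sn{A_4}$. So $f$ comes from one of the ten exceptional classes. This class is unblocked: $f+f_1=\delta+f_2+f_3\notin D_9$, similarly for $f_2$ and $f_3$, and $f+f_i\notin\delta^\perp$ for $i>3$. So the sequence extends.
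\end{proof}

\subsection{The other lengths}
Length $8$ occurs for $C=D_8$ by Lemma~\ref{lem:D}, and for $C=D_7,D_8'$ by (8d) with $\Lambda=C^\perp$. Length $7$ occurs for $C=D_9$ by Lemma~\ref{lem:D}, and for $C=D_7,D_8,D_8',E_7$ by (7g)--(7j).

For length $4$, the first summand of any entry in $\Delta$ is a component. So $4\in\Sat(Y)$ exactly when an entry is free, and this gives the stated cases.

Length $5$ occurs for $C=D_8,D_8',E_7$ by the entries with $u=1$, and for $C=D_9$ by (5b). If $C=D_7$, the only possible entry is $D_7(2)$, which is free exactly when $\Psi\neq2A_1$.

Length $6$ occurs for $C=D_7$ by the entry $D_7(1)$, and for $C=D_8$ by (6d). For $C=D_8'$ or $E_7$ with $\rk\Psi\le1$, use (6e) or (6f) with $\Lambda=C^\perp$. For $\Delta=E_7+A_2$, use (6g), whose only conflict is the radical root. The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
If $\Delta=D_8'+2A_1$ or $(E_7+A_1)'+A_2$, then $6\notin\Sat(Y)$.
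\end{lemma}

\begin{proof}
Here $\Delta$ consists of all the roots in $U\cup U^\perp$. Suppose that a sequence of length $6$ is saturated. If its diagram is not contained in $U$, then it generates $D_5+A_1$ or $A_5+A_2$, with the second summand in $\Psi$. For $D_5+A_1$, the system $\Xi$ is $A_3$ in the first case of the statement and $2A_1$ in the second. For $A_5+A_2$, we have $\rho(\Gamma)\subseteq\Psi^\perp$. If the radical root of $U$ is not in $\rho(\Gamma)$, then it lies in $\sn\Gamma$, and $\rho(\Gamma)\subseteq U$. So none of these is free, and the diagram lies in $U$.

Extend the projection $E_{10}\to V/U\cong\mathbb F_2^3$ to $\mathbb Z^{1,10}$ by $k\mapsto0$. The $f_i$ have distinct images, and miss two points $m,m'$. Hence $K\mapsto m+m'$, and no exceptional class maps to $m$ or $m'$. The exceptional classes are $-K-\gamma_i-\gamma_j$, where $\gamma_1,\ldots,\gamma_5$ are the conic classes of $P$. So the images of two $\gamma_i$ never differ by $m$ or $m'$.

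If $m=0$, these five images would be distinct modulo $m'$, which is impossible. So $m,m'$ are independent, and images in the same coset of $\sn{m,m'}$ differ by $0$ or $m+m'$. There is therefore a linear form which equals $1$ at $m$ and $m'$ and is constant on the $\gamma_i$. It vanishes on all exceptional classes, and equals $1$ on exactly two of the six $f_i$. Its word is a conflict in $U^\perp$, hence in $\Delta$. This is a contradiction.
\end{proof}

\section{List of configurations}\label{sec:list}

We write $A[M_1,\ldots,M_n]$ for the system $A_n$ of pairwise sums of $\emptyset,M_1,\ldots,M_n$. We write $D[M_1,\ldots,M_n;\delta]$ for the system $D_{n+1}$ obtained by adjoining the translates by $\delta$. Diagrams are given by the words of their vertices, those without a digit being the simple roots of $\Phi$.
{\small
\begin{align*}
G_1&:x1,xy2,y3 & G_2&:x1,xy1,y2\\
G_3&:xyz,x1,y2,z3 & G_4&:x1,xy3,y2,yz2,z4,xz1\\
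G_5&:x1,xy2,y3,yz4,z4,xz1 & G_6&:x1,xy2,y3,yz4,z5,xz1\\
G_7&:xy,y1,xy1,z2,xz2 & G_8&:xy,yz,zw,w1,xy2\\
G_9&:xyz,x1,y2,z3,xw1,yw2,zw4,w4 & G_{10}&:xy,zw,xz1,w2,zw2,xy3,y4\\
G_{11}&:xyz,x1,y2,z3,xw1,yw2,zw4,w5 & G_{12}&:xyz,x1,y2,z3,xw1,yw2,zw3,w4\\
G_{13}&:xy,yz,z1,xy2,xw3,w4 & G_{14}&:xy,zw,zw1,xy1,w2,xz3,y4\\
G_{15}&:xy,zw,wv,zwv,y1,xy1,xz2,v3 & G_{16}&:xy,wv,xyz,z1,zw1,v2,wv2,y3,xw4
\end{align*}}

The number in the label of a row is $c$. The last column lists all the conflicts in $\Lambda\cup\Lambda^\perp$.

{\footnotesize
\begin{longtable}{l|l|l|>{\raggedright\arraybackslash}p{1.5cm}}
&$\Lambda$&diagram&conflicts\\\hline\endhead
10a&$A[123456,023478,013579,012689]$&&none\\
10b&$A[123456,123789]+A[0124578,0134679]$&&none\\
10c&$D[015679,024678;1237]+D[456;1237]$&&none\\
10d&$D[126,123468,0234568,045678;06789]$&&none\\
10e&$A[123,123456,2345678,356789,689]$&&none\\
10f&$A[123456,023478,013579,012689,456789,0123789,126,478,1345679]$&&none\\
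10g&$\sn{123,145,167,189,02468}$&&none\\\hline
8a&$A[245,x12456,xy12356,xy1357]$&$G_1$&none\\
8b&$A[278,xy1348]+A[x12468,y23458]$&$G_1$&none\\
8c&$D[y36,278;x1467]+D[y23457;x1467]$&$G_1$&none\\
8d&$\sn{x1468,y3478,5678}$&$G_1$&none\\
8e&$A[y3,x23,123,y68,y24568,xy12458,x12358,x135678]$&$G_1$&none\\
8f&$D[x1,x57,xy2357,y12467;5678]$&$G_2$&none\\
8g&$A[xy1,y2]\cup\sn{x1,x13456,x13478,xy12357}$&$G_2$&none\\
8h&$A[xy1,y2]+A[x1,y12345]$&$G_2$&pairs in $345$, $678$\\\hline
7a&$A[x15,y26,z37,xyz1234]$&$G_3$&none\\
7b&$D[y2,xz2,z12,xz1246;yz23]$&$G_3$&$46$, $57$\\
7c&$D[x1,y13,yz1345,xyz467;xy12]$&$G_4$&$67$\\
7d&$A[56,xy1257]+A[xyz1234,x13567]$&$G_4$&$56$\\
7e&$A[x1,y12,123,yz1234,xz2456]$&$G_5$&$56$\\
7f&$A[x1,y12,123,yz1234,y12345,xyz2345,x46,xz2456,xyz357]$&$G_6$&none\\
7g&$D[x1,y13,xyz456,yz1367,y13467,xyz3467;xy12]$&$G_4$&none\\
7h&$D[x1,y12,123,yz1234,y12345,xyz2345,x46;z2567]$&$G_6$&none\\
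7i&$\sn{xyz1267,xyz1245,z257}$&$G_7$&none\\
7j&$\sn{x1457,y2467,z3567}$&$G_3$&none\\\hline
6a&$A[xyzw13,xyzw14,xyzw125,xyzw126]$&$G_8$&$34$, $56$\\
6b&$\sn{xw1,w4,yw2,56}$&$G_9$&$56$\\
6c&$A[zw2,xyzw23,xzw234,yzw234,xyw1234,xyz1234,xyzw134,135]$&$G_{10}$&none\\
6d&$D[x1,yz1,y13,yzw134,yz1345,xyzw345,w12456;xy12]$&$G_{11}$&none\\
6e&$\sn{56,xw145,xy12}$&$G_{12}$&$56$\\
6f&$\sn{56,235,w24}$&$G_{13}$&$56$\\
6g&$\sn{56,zw2356,xy3456}$&$G_{14}$&$56$\\\hline
5a&$A[y1,x1,z12,w12,v12,123,zwv123,xyzwv23,zwv1345]$&$G_{15}$&$45$\\
5b&$D[z1,xy1,x13,y13,xyw134,xyv134,xy1234,z45;zwv12]$&$G_{16}$&none
\end{longtable}}

In (7e), (6b), (6g) and (5a), the conflict lies in the radical of $\sn\Lambda$. The spaces in (8d), (7i) and (6e) are orthogonal complements of a $D_8'$. Those in (7j), (6f) and (6g) are orthogonal complements of an $E_7$.

\subsection*{How to check a row}
The type of $\Lambda$ and the position of the diagram follow from the sizes of the words and the formula for $b$. A conflict $ij$ lies in $\Lambda^\perp$ exactly when $i$ and $j$ occur in the same listed words. To find the conflicts in $A[\cdots]$ or $D[\cdots;\delta]$, it suffices to compare those words among $\emptyset,M_1,\ldots,M_n$ which have the same letters, possibly after adding $\delta$.

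For example, in (5b) no two digits occur in the same words. The only comparisons needed are $z1+z45=145$ and $xy1+xy1234=234$, so there is no conflict. The first seven consecutive sums are $z1,xyz,y3,xy,xw4,wv,v2$. Together with $wv2=z1+\delta$ and $zw1=v2+\delta$, they form $G_{16}$.

\end{document}
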